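\documentclass[11pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{enumitem}
\usepackage[top=1.2in,bottom=1.2in,left=1in,right=1in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\mass}{mass}
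\DeclareMathOperator{\dv}{div}
\newcommand{\abs}[1]{\left|#1\right|}
\newcommand{\norm}[1]{\left\|#1\right\|}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\title[Instability of direct images of general bundles]{On the instability of direct images of general bundles under covers of curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Beauville conjectured in 2000 that the direct image of a general vector bundle under a finite morphism of curves is stable when the target has genus at least two. We bound the possible failure of this conjecture, uniformly over all covers. If the target has positive genus and the direct image has rank $N$, then its Harder--Narasimhan slopes lie within $N^{-1+o(1)}$ of their mean. The exponent is optimal over elliptic curves. In genus at least two, we also exclude destabilizing subbundles of rank or corank at most $\sqrt N-1$. We do not prove the conjecture itself.
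\end{abstract}

\maketitle

\section{Introduction}

All curves in this paper are complex, smooth, projective, and connected. Let $\pi\colon Y\to X$ be a finite morphism of curves of degree $n$, and let $g$ and $G$ be the genera of $X$ and $Y$. A conjecture of Beauville \cite{beauville1,beauville2} predicts that if $g\ge2$, then $\pi_*E$ is stable for a general vector bundle $E$ on $Y$ of any given rank and degree. The bundle is general but the cover is arbitrary, so one is not free to degenerate $\pi$. The recent survey \cite{clvsurvey} records the conjecture as open.

Write $\mu(V)$ for the slope of a vector bundle $V$, and $\mu_{\max}(V)$ and $\mu_{\min}(V)$ for its extreme Harder--Narasimhan slopes. There is one elementary constraint valid for every cover. If $L$ is a general line bundle on $Y$ and $M$ is a fixed line bundle on $X$, then $\pi_*L\otimes M$ has at most one nonzero cohomology group. By Riemann--Roch, no integer lies strictly between $\mu_{\min}(\pi_*L)$ and $\mu_{\max}(\pi_*L)$, and so the two differ by at most $1$. For $X=\bP^1$ this cannot be improved.

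Our main result shows that as soon as $X$ has positive genus, the bound improves by nearly a full power of the rank. No hypothesis is placed on the ramification, the monodromy, or the Jacobian of the cover.

\begin{maintheorem}\label{main:slopes}
There is an explicit function
\[
w(N)=\exp\left((4+o(1))\sqrt{\log N\,\log\log N}\right)=N^{o(1)}
\]
with the following property. Let $\pi\colon Y\to X$ be any finite morphism of curves with $g\ge1$, let $E$ be a general vector bundle on $Y$ of any given rank and degree, and let $N\ge2$ be the rank of $V=\pi_*E$. Then
\[
\mu(V)-\frac{w(N)}{N}\le\mu_{\min}(V)\le\mu_{\max}(V)\le\mu(V)+\frac{w(N)}{N}.
\]
\end{maintheorem}

The function $w$ is given in \eqref{eq:w}. In terms of degrees, semistability asks that $\deg S\le s\,\mu(V)$ for every subbundle $S\subset V$ of rank $s$. Theorem~\ref{main:slopes} gives this up to an additive error $N^{o(1)}$, and gives $\deg S\le\lceil s\,\mu(V)\rceil$ whenever $s<N/w(N)$. In the generality of Theorem~\ref{main:slopes}, the exponent $-1$ is the correct one.

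\begin{maintheorem}\label{main:sharp}
Let $Y$ be the genus-two curve $y^2=x^6+1$ and let $\epsilon>0$. There are covers $\pi\colon Y\to X$ of elliptic curves, of arbitrarily large degree $n$, each admitting a degree $d$ such that
\[
\mu_{\max}(\pi_*L)>\mu(\pi_*L)+\frac{1-\epsilon}{n}\qquad\text{for all }L\in\Pic^d(Y).
\]
\end{maintheorem}

When $g\ge2$, we can prove the inequality predicted by Beauville for subbundles of moderate rank or corank, with room to spare.

\begin{maintheorem}\label{main:lowrank}
In the setting of Theorem~\ref{main:slopes}, suppose that $g\ge2$. Then every subbundle $S\subset V$ of rank $s\ge1$ satisfies
\[
\mu(S)\le\mu(V)-(g-1)\left(1-\frac{s^2}{N}\right)+\frac{s-1}{2N},
\]
and the same holds with $V$ replaced by its dual. In particular, $\mu(S)<\mu(V)$ for every nonzero proper subbundle whose rank or corank is at most $\sqrt N-1$.
\end{maintheorem}

For a general bundle of rank $N$ on $X$, the corresponding bound is $\mu(V)-(g-1)(1-s/N)$ \cite{lange}. The two bounds have the same limit as $N\to\infty$ when $s=o(\sqrt N)$.

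\para{Ideas of proof} It suffices to treat line bundles, and we study the bundles $\pi_*L$ for all $L\in\Pic(Y)$ at once. They are linked by the inclusions $\pi_*L\subset\pi_*L(y)$ for $y\in Y$, and these respect Harder--Narasimhan filtrations. The genus of $X$ enters the proof of Theorem~\ref{main:slopes} through one observation (Lemma~\ref{lemma:rigid}). A natural subquotient of $\pi_*L$ of positive rank cannot be left unchanged by these inclusions. If it were, it would be independent of $L$, whereas twisting $L$ by the pullback of $\xi\in\Pic^0(X)$ twists it by $\xi$.

A slope far from the mean produces a family of subquotients that survives a long chain of inclusions (Proposition~\ref{prop:start}). By the observation, one inclusion has a nonzero kernel or cokernel on this family. We show that this kernel or cokernel can be arranged to survive for almost as long, while having much smaller rank (Proposition~\ref{prop:descent}). Ranks are positive integers, so the process must stop, and this bounds the length of the original chain. Throughout the descent we keep all degrees under control, so that a map which is an isomorphism at the generic point of $X$ is an isomorphism everywhere.

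For Theorem~\ref{main:sharp}, we extend $L$ to the Jacobian of $Y$ and push it forward from there. Theorem~\ref{main:lowrank} combines a dimension count with a lower bound for the slope of a bundle on $Y$ all of whose twists by $\Pic^0(Y)$ have sections (Lemma~\ref{lemma:growth}).

\para{Related work} Beauville \cite{beauville1} verified his conjecture in several cases, including \'etale covers and line bundles whose Euler characteristic is small compared to $g$. Coskun--Larson--Vogt \cite{clv} proved it for the general member of every component of the Hurwitz space, by a degeneration argument. This does not apply to a prescribed cover.

Several of our tools have precedents. Comparing bundles through elementary modifications goes back at least to Narasimhan--Ramanan \cite{nr}. The objects called bridges in Section~\ref{section:slopes} are subobjects of a skyscraper sheaf in a tilt of the category of coherent sheaves, in the sense of Happel--Reiten--Smal\o\ \cite{hrs}. Tilts at an irrational slope, together with the function $\chi_t$ below, appear in Polishchuk's work on noncommutative tori \cite{polishchuk}. We will not need derived categories. Semistable bundles of small slope with sections in every twist were discovered by Raynaud \cite{raynaud}, and the examples in Theorem~\ref{main:sharp} adapt his idea of restricting Mukai's semihomogeneous bundles \cite{mukai} from the Jacobian. The strict growth argument of Lemma~\ref{lemma:growth} is similar in spirit to the concavity argument of Derksen--Makam \cite{dm} for matrix semi-invariants.

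\para{Speculations and discussion} These results fall short of Beauville's conjecture. Two distinct slopes of rank at most $N$ can differ by roughly $N^{-2}$, which is far below the bound of Theorem~\ref{main:slopes}. For $g\ge2$, what remains to be excluded is a subbundle whose rank and corank both exceed $\sqrt N-1$, and whose degree exceeds $s\,\mu(V)$ by an amount between $0$ and $w(N)$. Theorem~\ref{main:sharp} shows that an argument using only the nontriviality of $\Pic^0(X)$ cannot do this.

We do not know the true order of $w$. Theorem~\ref{main:sharp} leaves open the possibility that it can be taken to be bounded.

\para{Organization of paper} Section~\ref{section:prelim} collects facts about slopes and generic divisors. Section~\ref{section:systems} introduces the families of subquotients on which the descent takes place. Theorems~\ref{main:slopes}, \ref{main:sharp}, and \ref{main:lowrank} are proved in Sections~\ref{section:slopes}, \ref{section:sharp}, and \ref{section:lowrank}, respectively.

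\section{Slopes and generic divisors}\label{section:prelim}

We use the standard properties of semistability and Harder--Narasimhan filtrations, for which see \cite{hl}.

\subsection{Reduction to line bundles}
A \emph{general} bundle is one in a nonempty open substack of the irreducible stack of bundles of given rank and degree.

\begin{lemma}\label{lemma:reduce}
To prove Theorems~\ref{main:slopes} and \ref{main:lowrank}, it suffices to find, for every cover and every degree $d$, a line bundle of degree $d$ whose direct image satisfies the stated inequality for subbundles, and likewise for quotients.
\end{lemma}
\begin{proof}
Each statement amounts to upper bounds on the degrees of subsheaves of $V$ of given ranks. Such bounds are open conditions, by properness of Quot schemes. It is therefore enough to satisfy each one with a single $E$ of the given rank $r$ and degree. Choose a cover $p\colon Y'\to Y$ of degree $r$. Since $\chi(p_*L')=\chi(L')$, the bundles $p_*L'$ for $L'\in\Pic(Y')$ realize every degree. Now apply the hypothesis to $\pi\circ p$, which has degree $N=nr$.
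\end{proof}

From now on $E$ is a line bundle, and $N=n\ge2$.

\subsection{Measuring distance from a slope}
For a coherent sheaf $F$ on $X$ and $\tau\in\R$, let $F^{>\tau}\subset F$ be the part of the Harder--Narasimhan filtration with slopes greater than $\tau$; it contains the torsion of $F$. Every homomorphism $F\to F'$ carries $F^{>\tau}$ into $F'^{>\tau}$.

Fix an irrational number $t$, and define
\[
\chi_t(F)=\deg F-t\rk F,\qquad h^0_t(F)=\chi_t(F^{>t}),\qquad h^1_t(F)=-\chi_t(F/F^{>t}).
\]
Then $\chi_t=h^0_t-h^1_t$ is additive in exact sequences. We call $F$ \emph{positive} if $F^{>t}=F$, and \emph{negative} if $F^{>t}=0$. Quotients of sums of positive sheaves are positive, and subsheaves of sums of negative sheaves are negative. A nonzero positive sheaf has $\chi_t>0$, and a nonzero negative sheaf has $\chi_t<0$. The \emph{norm} of $F$ is
\[
\norm F=h^0_t(F)+h^1_t(F)=\operatorname{length}(F_{\mathrm{tors}})+\sum_{i=1}^{\rk F}\abs{\mu_i-t},
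\]
where the $\mu_i$ are the slopes of $F/F_{\mathrm{tors}}$, listed with multiplicity. A sheaf of norm less than $1$ is locally free.

\begin{lemma}\label{lemma:window}
Let $u\colon F\to F'$ be a map of vector bundles all of whose slopes lie in $[t-\epsilon,t+\epsilon]$. Then all slopes of $\im u$ lie in the same interval. If moreover $F$ and $F'$ have rank at most $\rho$, then:
\begin{enumerate}[label=(\alph*)]
\item $\norm{\ker u}\le4\rho\epsilon$ and $\norm{\coker u}\le4\rho\epsilon$;
\item if $2\rho\epsilon<1$ and $u$ is generically an isomorphism, then $u$ is an isomorphism.
\end{enumerate}
\end{lemma}
\begin{proof}
The image is both a quotient of $F$ and a subsheaf of $F'$, which gives the first claim. Thus $\abs{\chi_t}\le\rho\epsilon$ on each of $F$, $F'$, and $\im u$, and so $\abs{\chi_t}\le2\rho\epsilon$ on the kernel and the cokernel. This proves (b), since in that case the cokernel is torsion of length less than $1$. The slopes of the kernel are at most $t+\epsilon$, so $h^0_t(\ker u)\le\rho\epsilon$. Similarly $h^1_t(\coker u)\le\rho\epsilon$. Now (a) follows from the identities $\norm{\cdot}=2h^0_t-\chi_t=2h^1_t+\chi_t$.
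\end{proof}

\subsection{Generic divisors}
We will make a long sequence of general choices, and it is convenient to track them using fields of definition. The letters $k,k'$ denote countable algebraically closed subfields of $\C$ over which $\pi$ is defined. Let $Z$ be a geometrically irreducible variety over a countable subfield of $\C$. A complex point of $Z$ is \emph{generic} over that field if it lies in no proper closed subvariety defined over it. Generic points exist, and the automorphisms of $\C$ fixing the field permute them transitively. Several points are \emph{independent} if together they form a generic point of the product.

A divisor $A$ on $Y$ is \emph{$k$-generic} if its class $[A]\in\Pic^{\deg A}(Y)$ is generic over $k$. A \emph{$k$-step} is a pair $(A,A+D)$, with $D$ effective, such that $([A],D)$ is generic over $k$ in $\Pic^{\deg A}(Y)\times Y^{(\deg D)}$. Equivalently, $([A+D],D)$ is generic over $k$. If $(A,A'')$ is a step and $A\le A'\le A''$, then $(A,A')$ and $(A',A'')$ are steps.

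\begin{lemma}\label{lemma:connected}
Let $\phi$ be a function on the set of classes in $\Pic^j(Y)$ that are generic over $k$. Suppose that $\phi([A])=\phi([A+y-z])$ whenever $([A],y,z)$ is generic over $k$. Then $\phi$ is constant.
\end{lemma}
\begin{proof}
Suppose first that $[A]$ and $[A']$ are independent over $k$. The map $Y^{2G}\to\Pic^0(Y)$ given by $\sum(y_i-z_i)$ is surjective. Hence $[A'-A]$ is the image of a point $(y_i,z_i)$ that is generic over $k([A])$. Applying the hypothesis $G$ times gives $\phi([A])=\phi([A'])$. Any two generic classes can be compared with a third which is independent of each.
\end{proof}

\section{Systems of subquotients}\label{section:systems}

For a divisor $A$ on $Y$, set $V(A)=\pi_*\cO_Y(A)$. We regard all of these bundles as subsheaves of the constant sheaf on $X$ with stalk $\C(Y)$. In this section we isolate the properties shared by the subquotients that can be built naturally from them.

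\subsection{Definitions}

\begin{definition}\label{def:system}
Let $[a,b]$ be an interval of integers. A \emph{natural subsheaf} over $k$ on $[a,b]$ assigns to each $k$-generic divisor $A$ with $\deg A\in[a,b]$ a coherent $\cO_X$-submodule $B(A)$ of $\C(Y)$, in such a way that:
\begin{enumerate}[label=(S\arabic*)]
\item\label{S:step} $B(A)\subset B(A')$ for every $k$-step $(A,A')$;
\item\label{S:linear} $B(A-\dv f)=f\cdot B(A)$ for every $f\in\C(Y)^*$;
\item\label{S:twist} $B(A+\pi^*\Xi)=B(A)(\Xi)$ for every divisor $\Xi$ of degree zero on $X$ such that $A+\pi^*\Xi$ is $k$-generic;
\item\label{S:galois} $B(\sigma A)=\sigma B(A)$ for every $\sigma\in\Aut(\C/k)$.
\end{enumerate}
A \emph{system} is a quotient $M(A)=B(A)/C(A)$ of natural subsheaves $C\subset B$. Each step $(A,A')$ induces a \emph{step map} $M(A)\to M(A')$.
\end{definition}

A system over $k$ restricts to a system over any $k'\supset k$, and to a system on any subinterval. By \ref{S:linear} and \ref{S:galois}, the rank, degree, and slopes of $M(A)$ depend only on $\deg A$. Likewise, these invariants of the kernel and cokernel of a step map depend only on the two degrees involved. We may therefore define:
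\begin{itemize}
\item the \emph{length} of $M$ to be $b-a$;
\item the \emph{norm} of $M$ to be the maximum of $\norm{M(A)}$;
\item $\mass(M)$ to be the sum over $j\in[a,b]$ of the rank of $M$ in degree $j$.
\end{itemize}
We call $M$ \emph{persistent} if its step maps from degree $a$ to degree $b$ have positive rank. A persistent system has positive rank in every degree, and every system has rank at most $n$ in every degree.

\para{Differences} Let $M=B/C$ be a system over $k$ on $[a,b]$. Let $y\in Y$ be generic over $k$, and let $k'\supset k$ be a field of definition for $y$. If $A$ is $k'$-generic, then $(A,A+y)$ is a $k$-step. The kernel, image, and cokernel of $M(A)\to M(A+y)$ are
\[
\frac{B(A)\cap C(A+y)}{C(A)},\qquad\frac{B(A)+C(A+y)}{C(A+y)},\qquad\frac{B(A+y)}{B(A)+C(A+y)}.
\]
These are systems over $k'$ on $[a,b-1]$, which we denote by $\ker_yM$, $\im_yM$, and $\coker_yM$. Additivity of rank gives
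\begin{equation}\label{eq:mass}
\mass(\ker_yM),\ \mass(\coker_yM)\ \le\ \mass(M)-\mass(\im_yM).
\end{equation}

\subsection{Systems cannot stand still}
The next lemma is the only place where the proof of Theorem~\ref{main:slopes} uses the genus of $X$.

\begin{lemma}\label{lemma:rigid}
Suppose that $g\ge1$, and let $M$ be a system with positive rank in degree $j$. Then the step maps from degree $j$ to degree $j+1$ are not isomorphisms.
\end{lemma}
\begin{proof}
Suppose that they are. If $([A],y,z)$ is generic over $k$ and $\deg A=j$, then $(A,A+y)$ and $(A+y-z,A+y)$ are both steps, and so $M(A)\cong M(A+y-z)$. By \ref{S:linear} and Lemma~\ref{lemma:connected}, the isomorphism class of $M(A)$ is the same for all $k$-generic $A$ of degree $j$.

Since $g\ge1$, there is a divisor $\Xi$ of degree zero on $X$ whose class has infinite order. Choose $A$ generic over a field containing $k$ over which $\Xi$ is defined. Then $A+\pi^*\Xi$ is $k$-generic, and \ref{S:twist} gives $M(A)\cong M(A)(\Xi)$. Taking determinants shows that $\rk M(A)\cdot\Xi$ is principal, a contradiction.
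\end{proof}

\subsection{Reduced systems}
To make use of Lemma~\ref{lemma:rigid}, we discard the part of a system that does not come from the bottom degree, and the part that dies before reaching the top degree.

\begin{definition}\label{def:reduced}
A system $M$ of vector bundles on $[a,b]$ is \emph{reduced} if the following holds for every $A$ and every countable field containing $k([A])$. There are finitely many effective divisors $D_i$ of degree $\deg A-a$ and $D_i'$ of degree $b-\deg A$, each generic over that field, such that
\[
\bigoplus_iM(A-D_i)\to M(A)\ \text{ is surjective}\qquad\text{and}\qquad M(A)\to\bigoplus_iM(A+D'_i)\ \text{ is injective}.
\]
\end{definition}

\begin{lemma}\label{lemma:reduction}
Let $M$ be a persistent system of vector bundles on $[a,b]$. There is a reduced persistent system $\overline M$ on $[a,b]$ such that each $\overline M(A)$ is the subquotient of $M(A)$ given by the image of a composition of finite sums of step maps
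\begin{equation}\label{eq:reduction}
\bigoplus_iM(A-D_i)\to M(A)\to\bigoplus_iM(A+D_i'),
\end{equation}
from degree $a$ to degree $b$. If $M$ is reduced and persistent, and $a<b$, then $\im_yM$ is also reduced and persistent.
\end{lemma}
\begin{proof}
Let $M'(A)\subset M(A)$ be the sum of the images of all step maps from degree $a$. Let $M''(A)\subset M'(A)$ be the intersection with $M'(A)$ of the kernels of all step maps to degree $b$. Set $\overline M=M'/M''$.

We claim that $M'(A)$ is the sum of the images coming from any sufficiently long tuple of independent divisors. Write $P(D)$ for the image of $M(A-D)\to M(A)$, and take an infinite sequence $D_1,D_2,\dots$ of divisors independent over $k([A])$. Since $M(A)$ is noetherian,
\[
P(D_{m+1})\subset P(D_1)+\dots+P(D_m)
\]
for some $m$. By \ref{S:linear} and \ref{S:galois}, this inclusion then holds for every independent $(m+1)$-tuple. Let $D_1,\dots,D_m$ be any independent tuple, and let $D$ be any divisor generic over $k([A])$. Choose $E_1,\dots,E_m$ independent over a field of definition for all of these. Then
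\[
P(D)\subset\sum_iP(E_i)\subset\sum_iP(D_i),
\]
which proves the claim. The kernels of step maps are saturated subsheaves, so a descending chain of their intersections stabilizes. The same argument thus shows that $M''(A)$ is computed by any sufficiently long independent tuple $D_i'$. This gives \eqref{eq:reduction}, with the divisors generic over any prescribed countable field.

Properties \ref{S:linear} and \ref{S:galois} for $M'$ and $M''$ are immediate from their definitions. For \ref{S:step} and \ref{S:twist}, compute with $D_i$ and $D_i'$ generic over a field of definition for the two divisors being compared. Thus $\overline M$ is a system. Since $M'=M$ in degree $a$ and $M''=0$ in degree $b$, it is reduced and persistent.

Finally, suppose that $M$ is reduced and persistent. The sheaf $(\im_yM)(A)$ is a quotient of $M(A)$ and a subsheaf of $M(A+y)$, compatibly with step maps. It inherits the surjectivity in Definition~\ref{def:reduced} from the former, and the injectivity from the latter. Its step map from degree $a$ to degree $b-1$ has the same image as a step map of $M$ from degree $a$ to degree $b$.
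\end{proof}

\begin{lemma}\label{lemma:difference}
Suppose that $g\ge1$, and let $M$ be a reduced persistent system of length $\ell\ge1$. Assume that every step map of $M$ which is generically an isomorphism is an isomorphism. Then $\ker_yM$ or $\coker_yM$ is persistent on a subinterval of length at least $\ell/2-1$.
\end{lemma}
\begin{proof}
Let $[a,b]$ be the interval of $M$, and put $c=\lfloor(a+b-1)/2\rfloor$. Let $k'$ be a field of definition for $y$ as above, and let $A$ be $k'$-generic of degree $c$. By Lemma~\ref{lemma:rigid} and our assumption, one of $(\ker_yM)(A)$ and $(\coker_yM)(A)$ has positive rank.

Suppose that the kernel does. Since $M$ is reduced, there is a $k'$-step $(A,A+D)$ to degree $b$ whose step map is nonzero on $(\ker_yM)(A)$. For a point $z$ of $D$, this restriction factors through $(\ker_yM)(A+D-z)$. Hence $\ker_yM$ is persistent on $[c,b-1]$.

Suppose instead that the cokernel does. Since $M$ is reduced, there is a $k'$-step $(A+y-D,A+y)$ from degree $a$ such that $M(A+y-D)\to(\coker_yM)(A)$ has positive rank. For a point $z$ of $D$, this map factors through $M(A+y-D+z)$, and so through $(\coker_yM)(A-D+z)$. The divisor $A-D+z$ has degree $a$. Hence $\coker_yM$ is persistent on $[a,c]$.
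\end{proof}

\section{Theorem \ref{main:slopes}: slopes over curves of positive genus}\label{section:slopes}

Assume in this section that $g\ge1$. We first turn a slope far from the mean into a long persistent system of small norm. We then show that such a system must have large mass.

\subsection{Instability produces a persistent system}
Call a vector bundle $I$ on $X$ a \emph{bridge} if it is positive and is equipped with a negative subsheaf $I^-$ of colength one. Then $0<\chi_t(I)<1$. A \emph{morphism of bridges} is a map $u\colon I\to J$ that carries $I^-$ into $J^-$ and induces an isomorphism $I/I^-\to J/J^-$. Such a map is nonzero. Its kernel lies in $I^-$ and so is negative, while its cokernel is a quotient of $J$ and so is positive. Therefore
\begin{equation}\label{eq:bridge}
\norm{\ker u}+\norm{\coker u}=\chi_t(J)-\chi_t(I).
\end{equation}
In particular, $\chi_t(I)\le\chi_t(J)$.

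\begin{proposition}\label{prop:start}
Let $m\ge2$ be an integer, and let $A_0$ be a $k$-generic divisor. Suppose that some slope of $V(A_0)$ differs from $\mu(V(A_0))$ by more than $m^2/n$. Then for a suitable irrational $t$, there is a persistent system of length at least $m/2-1$, norm at most $1/m$, and mass at most $mn$.
\end{proposition}
\begin{proof}
The proof has three steps.

\para{Step 1: A long range of degrees} Put $d=\deg A_0$ and $\mu=\mu(V(A_0))$. Choose an irrational $t$ strictly between the extreme slopes of $V(A_0)$, with $\abs{t-\mu}>m^2/n$. For $i=0,1$, let $h^i(j)$ be the value of $h^i_t(V(A))$ for $k$-generic $A$ of degree $j$.

The function $h^0$ is nondecreasing and $h^1$ is nonincreasing. Adding a fiber of $\pi$ to $A$ raises every slope by one, so $h^0(j)=0$ for $j\ll0$ and $h^1(j)=0$ for $j\gg0$. Define
\[
j_0=\max\{j\mid h^0(j)=0\},\qquad j_1=\min\{j\mid h^1(j)=0\}.
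\]
Then $j_0<d<j_1$. In degree $j$, the slope of $V(A)$ is $\mu+(j-d)/n$. This is less than $t$ for $j=j_0$, and greater than $t$ for $j=j_1$. Hence $j_1-d>m^2$ if $t>\mu$, and $d-j_0>m^2$ if $t<\mu$. In either case the interval $[j_0,j_1-1]$ has length greater than $m^2$.

\para{Step 2: A system of bridges} Fix a point $p\in Y(k)$, and set
\[
S(A)=V(A)^{>t},\qquad I(A)=\frac{S(A+p)}{S(A)},\qquad I(A)^-=\frac{S(A+p)\cap V(A)}{S(A)}.
\]
Then $I$ is a system. The sheaf $I(A)$ is positive, being a quotient of $S(A+p)$. The sheaf $I(A)^-$ is negative, being a subsheaf of $V(A)/S(A)$. The quotient $I(A)/I(A)^-$ embeds in $V(A+p)/V(A)$, which has length one. If $I(A)\ne0$, then $I(A)\ne I(A)^-$, and so this embedding is an isomorphism. For $\deg A=j$,
\begin{equation}\label{eq:size}
\chi_t(I(A))=h^0(j+1)-h^0(j)=1+h^1(j+1)-h^1(j).
\end{equation}

For a $k$-step $(A,A')$, the point $p$ does not appear in $A'-A$. The natural map
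\[
V(A+p)/V(A)\to V(A'+p)/V(A')
\]
is therefore an isomorphism. It follows that $I(A)\ne0$ implies $I(A')\ne0$. By \eqref{eq:size}, $I$ is nonzero in degree $j_0$, and hence in every larger degree.

Suppose that $I(A)$ has nonzero torsion $T$. As $I(A)^-$ is torsion-free, $I(A)=I(A)^-\oplus T$. Then $I(A)^-$ is both positive and negative, so it vanishes and $\chi_t(I(A))=1$. Moreover $T$ injects into $I(A')$ for every step $(A,A')$, so the same conclusion holds in every larger degree. But \eqref{eq:size} gives $\chi_t(I(A))<1$ in degree $j_1-1$. We conclude that on $[j_0,j_1-1]$, the system $I$ consists of bridges and morphisms of bridges.

On this interval, $\chi_t(I(A))$ is a nondecreasing function of the degree with values in $(0,1)$. There is therefore a subinterval $[a,b]$ of length $m$ on which it increases by less than $1/m$. We restrict $I$ to $[a,b]$. It is persistent, since a morphism of bridges is a nonzero map of vector bundles.

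\para{Step 3: Taking a difference} Let $\overline I$ be the reduced system given by Lemma~\ref{lemma:reduction}. We check using \eqref{eq:reduction} that $\overline I(A)$ is a bridge. It is positive, being a quotient of $\bigoplus I(A-D_i)$. The image of this sum in $I(A)$ surjects onto $I(A)/I(A)^-$. This surjection factors through $\overline I(A)$, because the kernel of every step map lies in $I(A)^-$. The kernel of $\overline I(A)\to I(A)/I(A)^-$ embeds in $\bigoplus I(A+D_i')^-$, and so is negative.

The step maps of $\overline I$ are morphisms of bridges, as are the maps
\[
I(A-D_i)\to\overline I(A)\to I(A+D_i').
\]
The values of $\chi_t$ on $\overline I$ thus lie between its values on $I$ in degrees $a$ and $b$. By \eqref{eq:bridge}, the kernel and cokernel of every step map of $\overline I$ have norm less than $1/m$. In particular the cokernel has no torsion, so Lemma~\ref{lemma:difference} applies. The system it provides has the required length and norm. It occupies at most $m$ degrees, and so has mass at most $mn$.
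\end{proof}

\subsection{Long persistent systems descend}
Set
\[
r=\lceil\log_2n\rceil,\qquad q=2r+1,\qquad\lambda=8q.
\]
The next result divides the length of a system by only $\lambda$, while dividing its mass by almost the whole length.

\begin{proposition}\label{prop:descent}
Let $M$ be a persistent system of length $\ell\ge\lambda$ and norm at most $\nu$, where $0<\nu<1/4$. Then there is a persistent system of length at least $\ell/\lambda$, norm at most $8\nu$, and mass at most $(\lambda/\ell)\mass(M)$.
\end{proposition}
\begin{proof}
Reduction involves sums with an uncontrolled number of terms, so a bound on the norm need not survive it. A bound on the slopes does survive, and we begin by arranging one.

\para{Step 1: Choosing a layer} Every $M(A)$ is a vector bundle with slopes in $[t-\nu,t+\nu]$. The subsheaves $M(A)^{>\tau}$, for $\tau=t\pm2^{-i}\nu$ and $1\le i\le r$, give a filtration by subsystems
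\[
M=F_0\supset F_1\supset\dots\supset F_q=0.
\]
In the middle layer, the slopes are within $2^{-r}\nu$ of $t$, and the rank is at most $n\le2^r$. For every other layer, there is an $i$ such that all slopes are at distance between $2^{-i-1}\nu$ and $2^{-i}\nu$ from $t$. The bound on the norm then shows that the rank is at most $2^{i+1}$. Thus for each layer there are numbers $\epsilon$ and $\rho$, independent of the degree, such that
\begin{equation}\label{eq:layer}
\text{all slopes lie in }[t-\epsilon,t+\epsilon],\qquad\text{all ranks are at most }\rho,\qquad\rho\epsilon\le2\nu.
\end{equation}

Put $\ell'=\lfloor\ell/q\rfloor\ge8$, and let $a$ be the bottom degree of $M$. We claim that for some $0\le e<q$, the layer $F_e/F_{e+1}$ is persistent on $[a+e\ell',a+(e+1)\ell']$. Otherwise, for each $e$, the step map across this interval carries $F_e$ into $F_{e+1}$. Factoring a step from degree $a$ to degree $a+q\ell'$ accordingly, we would find that its step map is zero, contradicting persistence.

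Let $M_0$ be obtained by applying Lemma~\ref{lemma:reduction} to such a layer. It is a reduced persistent system of length $\ell'$, and $\mass(M_0)\le\mass(M)$. By \eqref{eq:reduction} and the first assertion of Lemma~\ref{lemma:window}, it satisfies \eqref{eq:layer}.

\para{Step 2: Averaging} Put $h=\lfloor\ell'/2\rfloor$. For $0\le i<h$, choose $y_i\in Y$ generic over the field of definition of $M_i$, and set
\[
M_{i+1}=\im_{y_i}M_i.
\]
By Lemmas~\ref{lemma:reduction} and \ref{lemma:window}, each $M_i$ is reduced and persistent, has length $\ell'-i$, and satisfies \eqref{eq:layer}. The masses are nonnegative and nonincreasing, so for some $i<h$,
\[
\mass(M_i)-\mass(M_{i+1})\le\frac{\mass(M)}{h}.
\]

\para{Step 3: Taking a difference} As $2\rho\epsilon\le4\nu<1$, Lemma~\ref{lemma:window}(b) allows us to apply Lemma~\ref{lemma:difference} to this $M_i$. One of $\ker_{y_i}M_i$ and $\coker_{y_i}M_i$ is therefore persistent on an interval of length at least
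\[
\frac{\ell'-i}{2}-1\ge\frac{\ell'}{4}-\frac12\ge\frac{3\ell'}{16}.
\]
By Lemma~\ref{lemma:window}(a), its norm is at most $4\rho\epsilon\le8\nu$. By \eqref{eq:mass}, its mass is at most $\mass(M)/h$. Finally, $\ell/q\ge8$ gives $\ell'\ge8\ell/(9q)$, and so
\[
h\ge\frac{3\ell'}{16}\ge\frac{\ell}{6q}\ge\frac{\ell}{\lambda}.\qedhere
\]
\end{proof}

\subsection{Iterating the descent}
With $\lambda=8(2\lceil\log_2n\rceil+1)$ as above, define
\begin{equation}\label{eq:w}
\kappa=5+\left\lceil\sqrt{\frac{\log(4n)}{\log\lambda}}\,\right\rceil,\qquad w(n)=16\,\lambda^{4\kappa}.
\end{equation}
Then $\log w(n)=(4+o(1))\sqrt{\log n\,\log\log n}$.

\begin{proof}[Proof of Theorem~\ref{main:slopes}]
By Lemma~\ref{lemma:reduce}, it suffices to treat $V(A_0)$ for a $k$-generic divisor $A_0$. Put $m=4\lambda^{2\kappa}$, so that $w(n)=m^2$, and suppose that some slope differs from the mean by more than $m^2/n$. Proposition~\ref{prop:start} gives a persistent system of length at least $m/2-1\ge\lambda^{2\kappa}$, norm at most $1/m$, and mass at most $mn$.

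We apply Proposition~\ref{prop:descent} a total of $\kappa$ times. After $i<\kappa$ applications, the length is at least $\lambda^{2\kappa-i}\ge\lambda$ and the norm is at most $8^i/m<1/4$. The next application is therefore legitimate, and it divides the mass by at least $\lambda^{2\kappa-i-1}$. These exponents sum to $(3\kappa^2-\kappa)/2$. The final system is persistent, so its mass is at least $1$. Hence
\[
\lambda^{(3\kappa^2-\kappa)/2}\le mn=4n\lambda^{2\kappa}.
\]
Since $\kappa\ge5$, we have $(3\kappa^2-5\kappa)/2\ge\kappa^2$. It follows that $\lambda^{\kappa^2}\le4n$, which contradicts \eqref{eq:w}.
\end{proof}

\section{Theorem \ref{main:sharp}: the exponent over elliptic curves}\label{section:sharp}

Let $Y$ be the curve $y^2=x^6+1$, embedded in its Jacobian $J$ with class $\theta\in\NS(J)$. The functions $(x^2,y)$ and $(x^{-2},yx^{-3})$ define two maps from $Y$ to the elliptic curve $v^2=u^3+1$, and these pull back its differential to independent forms. Thus $J$ is isogenous to the square of an elliptic curve, and $\NS(J)$ has rank at least three.

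We use the fact that a primitive class $e\in\NS(J)$ with $e^2=0$ and $e\cdot\theta>0$ is the class of an elliptic subgroup of $J$ \cite{kani}. Let $p\colon J\to X$ be the quotient by this subgroup. Then $\pi=p|_Y$ is a cover of degree $n=e\cdot\theta$. Since $Y$ has genus two, $n\ge2$.

\begin{lemma}\label{lemma:extend}
Let $e$ and $\pi$ be as above. Suppose that $\gamma\in\NS(J)$ and $c\in\R$ are such that $\delta=\gamma+ce$ lies in the ample cone. Then every line bundle $L$ on $Y$ of degree $\gamma\cdot\theta$ satisfies
\[
\mu_{\max}(\pi_*L)>\mu(\pi_*L)+\frac{1-\delta\cdot\theta}{n}.
\]
\end{lemma}
\begin{proof}
Restriction gives an isomorphism $\Pic^0(J)\to\Pic^0(Y)$, so $L=\cN|_Y$ for a line bundle $\cN$ of class $\gamma$. The degree of $\cN$ on the fibers of $p$ is $s=\gamma\cdot e=\delta\cdot e>0$. Hence $R^1p_*\cN=0$, and $p_*\cN$ is a vector bundle of rank $s$ and degree $\chi(\cN)=\gamma^2/2$. Consequently
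\[
\mu(p_*\cN)=\frac{\delta^2}{2s}-c>-c,\qquad\mu(\pi_*L)=\frac{\gamma\cdot\theta-1}{n}=\frac{\delta\cdot\theta-1}{n}-c.
\]

We claim that $p_*\cN$ is semistable. Let $K=\ker p$, and let $X'$ be the identity component of the kernel of the homomorphism
\[
J\to\Pic^0(K),\qquad a\mapsto(t_a^*\cN\otimes\cN^{-1})|_K,
\]
where $t_a$ denotes translation. As $s>0$, this homomorphism restricts to an isogeny on $K$, and so $X'\to X$ is an isogeny. Addition identifies $X'\times K$ with $X'\times_XJ$. By the seesaw theorem, $\cN$ pulls back to an exterior tensor product on $X'\times K$. The pullback of $p_*\cN$ to $X'$ is therefore a direct sum of copies of one line bundle, which proves the claim.

A line bundle of positive degree on an elliptic curve has at most one base point, while $Y$ meets a general fiber of $p$ in $n\ge2$ points. The restriction map $p_*\cN\to\pi_*L$ is therefore nonzero, and so $\mu_{\max}(\pi_*L)\ge\mu(p_*\cN)$.
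\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:sharp}]
The intersection form on $\NS(J)_\R$ is Lorentzian of rank at least three, and it has a rational isotropic vector. Rational rays are thus dense among the isotropic rays on which $\theta$ is positive. The cone formed by these rays is not contained in a countable union of hyperplanes, so it contains a vector $e_\infty$ lying on no rational hyperplane.

By Kronecker's theorem, $\NS(J)+\R e_\infty$ is dense in $\NS(J)_\R$. Some $\gamma+c_\infty e_\infty$ with $\gamma\in\NS(J)$ therefore lies in the nonempty open set
\[
\Omega=\{\delta\in\NS(J)_\R\mid\delta\text{ is ample and }\delta\cdot\theta<\epsilon\}.
\]
Choose primitive isotropic classes $e_i$ whose rays converge to that of $e_\infty$. For large $i$, the line $\gamma+\R e_i$ also meets $\Omega$. Lemma~\ref{lemma:extend} then gives the required inequality for the cover attached to $e_i$, with $d=\gamma\cdot\theta$. Only finitely many isotropic integral classes have bounded intersection with $\theta$, so the degrees $e_i\cdot\theta$ tend to infinity.
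\end{proof}

\section{Theorem \ref{main:lowrank}: subbundles of small rank}\label{section:lowrank}

\subsection{Sections in every twist force a large slope}
A line bundle on $Y$ with a section in every twist by $\Pic^0(Y)$ has degree at least $G$. In higher rank this statement fails \cite{raynaud}, but the error is bounded linearly in the rank, independently of $G$.

\begin{lemma}\label{lemma:growth}
Let $F$ be a vector bundle on $Y$ such that $H^0(F\otimes L)\ne0$ for all $L\in\Pic^0(Y)$. Then $F$ has a subbundle $U$, of some rank $u\ge1$, with
\[
\mu(U)\ge G-\frac{u-1}{2}.
\]
\end{lemma}
\begin{proof}
Let $U\subset F$ be a subbundle of minimal rank that has a section in every twist by $\Pic^0(Y)$. Enlarge $k$ so that $U$ is defined over it. For a line bundle $L$, let $U(L)\subset U$ be the smallest subbundle such that $H^0(U(L)\otimes L)=H^0(U\otimes L)$. For $L$ of degree $j$ generic over $k$, put
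\[
\rho_j=\rk U(L),\qquad h_j=h^0(U\otimes L).
\]
Evaluation of sections at a generic point of $Y$ has rank $\rho_j$, and so $h_j-h_{j-1}=\rho_j$.

We have $\rho_0\ge1$ and $U(L)\subset U(L(y))$. Suppose that $\rho_j=\rho_{j+1}$ for some $j\ge0$. Then
\[
U(L)=U(L(y))=U(L(y-z))
\]
whenever $(L,y,z)$ is generic with $\deg L=j$. By Lemma~\ref{lemma:connected}, $U(L)$ is a fixed subbundle $U'$ for all generic $L$ of degree $j$. This subbundle contains $U(L_0)$ for every generic $L_0$ of degree zero. By semicontinuity, $U'$ has a section in every twist by $\Pic^0(Y)$, so $U'=U$ by minimality. We conclude that
\[
1\le\rho_0<\rho_1<\dots<\rho_m=u\qquad\text{for some }0\le m\le u-1.
\]

Passing from degree $m-1$ to degree $m$ raises both $h^0$ and $\chi$ by $u$, and so leaves $h^1$ unchanged. By Serre duality, twisting by a generic point strictly lowers any nonzero $h^1$. Hence $h^1$ vanishes in degree $m$, and Riemann--Roch gives
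\[
u\,(\mu(U)+m+1-G)=h_m\ge\rho_0+\dots+\rho_m\ge\frac{m(m+1)}{2}+u.
\]
Thus $\mu(U)\ge G-m+m(m+1)/(2u)$. The right-hand side is decreasing for $0\le m\le u-1$, and its value at $m=u-1$ is $G-(u-1)/2$.
\end{proof}

\subsection{Fixing the subbundle}
Lemma~\ref{lemma:growth} concerns a fixed bundle, whereas a subbundle of $\pi_*L$ may vary with $L$. We remove this variation by raising the degree of $L$ once for each modulus.

\begin{proof}[Proof of Theorem~\ref{main:lowrank}]
Fix $d$, and let
\[
\mu=\frac{d+1-G}{n}+g-1
\]
be the slope of $\pi_*L$ for $L\in\Pic^d(Y)$. Since $(\pi_*L)^\vee\cong\pi_*(L^{-1}\otimes\omega_{Y/X})$, the assertion about the dual follows from the assertion about $V$. By Lemma~\ref{lemma:reduce}, it is enough to find one $L$ satisfying the latter. Suppose that there is none.

The asserted bound increases with $s$. A subbundle that violates it contains a stable subbundle of at least the same slope, and this also violates the bound. There are countably many possible ranks and degrees, so some fixed pair $(s,e)$ violating the bound occurs in this way for a Zariski-dense set of $L$.

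Stable bundles of rank $s$ and degree $e$ on $X$ are parametrized by a family of finite type and dimension $c=s^2(g-1)+1$. The locus of pairs $(S,L)$ with $\Hom(S,\pi_*L)\ne0$ is closed and dominates $\Pic^d(Y)$. Hence for some stable $S$ of this rank and degree, the closed set
\[
\{L\in\Pic^d(Y)\mid H^0(\pi^*S^\vee\otimes L)\ne0\}
\]
has an irreducible component $Z$ of dimension at least $G-c$.

The curve $Y$ generates its Jacobian. Adding $Y$ to a proper irreducible closed subset of $\Pic^j(Y)$ therefore raises its dimension, and so $Z+Y^{(c)}=\Pic^{d+c}(Y)$. It follows that $\pi^*S^\vee\otimes L'$ has a section for every $L'$ of degree $d+c$. This bundle is semistable, since finite pullback preserves semistability in characteristic zero \cite[Lemma 3.2.2]{hl}. Lemma~\ref{lemma:growth} now gives
\[
d+c-n\,\mu(S)\ge G-\frac{s-1}{2}.
\]
Substituting the values of $c$ and $\mu$, we obtain
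\[
\mu(S)\le\mu-(g-1)+\frac{s^2(g-1)}{n}+\frac{s-1}{2n},
\]
which contradicts the choice of $(s,e)$.

Finally, if $1\le s\le\sqrt N-1$, then $s^2(g-1)+(s-1)/2<N(g-1)$, so the bound is strictly less than $\mu(V)$. Applying this to $V$ and to $V^\vee$ proves the last assertion.
\end{proof}

\end{document}
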